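\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Mean Excess Plots without Berman's Condition]{Mean Excess Plots and Gaussian Extremes without Berman's Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peaks over threshold methods are often applied to strongly dependent data, but their theory asks for dependence to decay at some rate. We show that under a Gaussian copula no rate is needed. The excesses over an order statistic obey a Dvoretzky--Kiefer--Wolfowitz inequality, uniformly in the correlation matrix and in the height of the threshold. If correlations tend to zero, however slowly or irregularly, then after a random normalization the mean excess plot and the largest observations have the same limits as for independent data. We also show that the least squares slope of the plot is consistent when the shape parameter is below $1/2$ and has a random limit when it is above $1/2$.
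\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ have distribution function $F$. Peaks over threshold (POT) analysis studies the upper tail of $F$ through the excess distribution
\[
F_u(x)=P[X-u\le x\mid X>u].
\]
When $F$ is in the maximal domain of attraction of an extreme value law with shape parameter $\xi$, written $F\in MDA(\xi)$, and $u$ is high, $F_u$ is close to a generalized Pareto distribution (GPD)
\[
G_{\xi,\beta}(x)=1-(1+\xi x/\beta)_+^{-1/\xi},\qquad x\ge0 .
\]
Given data with order statistics $X_{(1)}\ge\dots\ge X_{(n)}$, let $\hat F_u$ be the empirical distribution of the excesses over $u$ and let $\hat M(u)$ be its mean. The mean excess (ME) plot consists of the points $(X_{(j)},\hat M(X_{(j)}))$. A GPD with $\xi<1$ has a linear mean excess function with slope $\xi/(1-\xi)$, and following \cite{DS} analysts use the plot to check the model and to choose $u$. See \cite{BD} for a recent review.

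\cite{GR10} justified this practice for independent and identically distributed (iid) data. They proved that the upper part of the plot converges to a line when $\xi<1$ and to a random curve when $\xi\ge1$. Converses appear in \cite{GR11} and confidence bands in \cite{DG13,DG16}. Two further questions raised by \cite{GR10} are what happens for stationary data and whether the least squares slope of the plot is consistent.

The first question matters because independence is seldom available. Two of the three data sets in that paper come from fields known for long memory:
\begin{itemize}
\item Hydrology: persistence in river flows was documented by \cite{Hurst}.
\item Data networks: traffic is correlated over many time scales; see \cite{LTWW}.
\end{itemize}
The basic model combining long memory with an arbitrary marginal law is $X_i=F^{\leftarrow}(\Phi(Z_i))$, where $(Z_i)$ is a stationary standard Gaussian sequence with correlations $r_j$. The sequence is mixing, in the sense of ergodic theory, exactly when $r_j\to0$. Extreme value theory asks for more. Under the condition $r_n\log n\to0$ of \cite{Berman} the extremes behave as if the data were iid, and \cite{MY} showed that this can fail when the decay is slower. A level which should be exceeded many times may then not be exceeded at all. The known limit theorems in that range impose regularity on $r_n$, so that the sample resembles an equicorrelated one.

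We show that POT analysis needs neither a rate nor regularity. Long memory distorts the number of exceedances of a level, but it does not distort the distribution of their sizes. The main result is a finite sample inequality. For a Gaussian copula with any correlation matrix, any continuous $F$ and any $2\le k\le n$,
\begin{equation}\label{eq:intro}
P\Big[\sup_x\big|\hat F_{X_{(k)}}(x)-F_{X_{(k)}}(x)\big|>\epsilon\Big]\le 12\,e^{-c\epsilon^2/\rho_k}.
\end{equation}
Here $c$ is an absolute constant and $\rho_k$ is the largest average of $k$ absolute correlations from one row of the matrix. For iid data $\rho_k=1/k$, and \eqref{eq:intro} is the inequality of \cite{DKW} up to constants. For a mixing sequence $\rho_k\to0$ as $k\to\infty$.

The same method applies to the largest observations. For every mixing Gaussian sequence they have the classical Poisson limit, provided the sample size in the normalizing constants is replaced by a random one. As far as we know, only a law of large numbers for the extremes \citep{Pickands} was previously available in this generality. From these two results we obtain the limits of the ME plot for $\xi<1$ and for $\xi>1$. We also answer the question about the slope for every $\xi\ne1/2$. The answer is negative for $\xi>1/2$, even for iid data.

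Section \ref{sec:back} collects the background. Section \ref{sec:exc} proves \eqref{eq:intro} and the Poisson limit, and Section \ref{sec:me} treats the ME plot. Section \ref{sec:comp} compares our approach with earlier ones. Section \ref{sec:diff} shows that mixing is necessary if the observation times are arbitrary, and that ergodicity is not enough even for consecutive times.

\section{Background}\label{sec:back}

\subsection{Gaussian dependence}
Throughout, $(Z_1,\dots,Z_n)$ is a centered Gaussian vector with unit variances and correlations $R_{ij}$, which may depend on $n$. The matrix may be singular. We assume only that $R_{ij}<1$ for $i\ne j$, so that there are no ties. Let $\phi$ and $\bar\Phi=1-\Phi$ be the standard normal density and tail, let $F$ be continuous, and put
\[
U_i=\bar\Phi(Z_i),\qquad X_i=F^{\leftarrow}(1-U_i).
\]
Write $[j]$ for the index of the $j$th largest observation, and $X_{(j)},Z_{(j)},U_{(j)}$ for the values at that index. Thus $U_{(1)}<\dots<U_{(n)}$, and we set $U_{(0)}=0$. Dependence is measured by
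\begin{equation}\label{eq:rho}
\rho_k=\max_{1\le i\le n}\ \max_{|S|=k}\ \frac1k\sum_{j\in S}|R_{ij}| .
\end{equation}
This is nonincreasing in $k$, and $1/k\le\rho_k\le1$. Some limit theorems use the following condition.
\begin{enumerate}[(D)]
\item There is $q\in(0,1)$ such that $R_{ij}\le q$ for all $i\ne j$ and all $n$. For every $\delta\in(0,1)$ there is $J$, not depending on $n$, such that each row has at most $J$ entries with $|R_{ij}|>\delta$.
\end{enumerate}
The second part is the uniformly decreasing dependence of \cite{GS}. It gives $\rho_k\le\delta+J/k$, so $\rho_k\to0$ as $k\to\infty$, uniformly in $n$.

Condition (D) holds for every stationary Gaussian sequence, or field on $\mathbb Z^d$, whose correlations tend to zero, observed at any $n$ distinct sites. Indeed, $r_j=1$ for some $j\ne0$ would force $r_{mj}=1$ for all $m$.

Put $c_n=\sqrt{2\log n}$. The next lemma is standard; compare \cite{Pickands}. It uses Slepian's inequality, which says that raising the correlations of a standardized Gaussian vector makes its maximum stochastically smaller \citep[Chapter 4]{LLR}.

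\begin{lemma}\label{lem:sep}
Under \emph{(D)}, for each fixed $k$,
\[
Z_{(k)}/c_n\toP1\qquad\text{and}\qquad \epsilon_n:=\max_{l<m\le k}|R_{[l][m]}|\toP0 .
\]
\end{lemma}

\begin{proof}
We have $P[Z_{(1)}>c_n]\le n\bar\Phi(c_n)\to0$. A greedy selection gives at least $n/J$ indices with mutual correlations at most $\delta$. Split them into $k$ nearly equal groups. By comparison with an equicorrelated vector, each group has maximum at least $(\sqrt{1-\delta}-o_P(1))c_n$. This proves the first claim.

For $s\in(0,1)$, considering $Z_i+Z_j$ shows that the expected number of pairs $i\ne j$ with $|R_{ij}|>\delta$ and $Z_i\wedge Z_j>sc_n$ is at most $Jn^{1-2s^2/(1+q)}$. This tends to zero when $s$ is close to $1$, which proves the second claim.
\end{proof}

\subsection{Integration by parts}
Write $Z_i=\langle e_i,W\rangle$, where $W$ is a standard Gaussian vector and the $e_i$ are unit vectors. Let $\partial_i$ denote differentiation with respect to $W$ in the direction $-e_i$. Define $I(x)=\phi(\Phi^{-1}(x))$, with $I(0)=I(1)=0$. Then $I(U_j)=\phi(Z_j)$ and
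\begin{equation}\label{eq:der}
\partial_iZ_j=-R_{ij},\qquad \partial_iU_j=R_{ij}I(U_j).
\end{equation}
The ranks are locally constant outside finitely many hyperplanes, so \eqref{eq:der} applies almost surely to order statistics, with $j$ replaced by $[j]$.

\begin{lemma}\label{lem:ibp}
Let $g$ be a locally Lipschitz function of $W$ which tends to zero at both ends of every line parallel to $e_i$. If $\partial_ig/I(U_i)$ is integrable, then its expectation is zero.
\end{lemma}

\begin{proof}
Condition on the component of $W$ orthogonal to $e_i$. The denominator $\phi(Z_i)$ cancels the density of $Z_i$. What remains is the Lebesgue integral of the derivative of $g$ along a line.
\end{proof}

The function $I$ is concave, since $I''=-1/I$. Let $0\le x,y\le t\le1$. Concavity and $I\ge0$ give
\begin{equation}\label{eq:conc}
xI(y)\le tI(x)\ \text{ if }x\le y,\qquad (t-x)I(y)\le tI(x)\ \text{ if }x\ge y .
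\end{equation}
These two inequalities make our bounds independent of the height of the threshold. We also use the normal hazard rate $\lambda=\phi/\bar\Phi$, which is increasing and satisfies $z\le\lambda(z)\le1+z_+$.

\subsection{Miscellany.}
The letters $c,C$ denote positive constants which may change from line to line. We write $E_1,E_2,\dots$ for iid standard exponential variables independent of the sample, and $\Gamma_j=E_1+\dots+E_j$.

Let $b(t)=F^{\leftarrow}(1-1/t)$, so that $X_{(j)}=b(1/U_{(j)})$, and let $h_\xi(v)=(v^{-\xi}-1)/\xi$, with $h_0(v)=-\log v$. The following facts are in \citet[Chapter 1 and Appendix B]{dHF}. If $F\in MDA(\xi)$, there is a positive function $a$ such that
\begin{equation}\label{eq:mda}
\frac{b(t/v)-b(t)}{a(t)}\to h_\xi(v)\qquad(t\to\infty),
\end{equation}
locally uniformly in $v>0$. For each $\theta>\xi_+$, the left side is at most $Cv^{-\theta}$ for all $v\le1$ and all large $t$. If $\xi<0$, then $(b(\infty)-b(t))/a(t)\to1/|\xi|$. If $\xi>0$, then $b$ is regularly varying with index $\xi$, and for each $\delta>0$ Potter's bound $b(s)/b(t)\le C(s/t)^{\xi-\delta}$ holds for all large $s\le t$.

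Hardy's inequality says that the map taking a sequence to its running averages is bounded on $\ell^p$ for $p>1$.

Plots are random elements of the space $\mathcal F$ of closed subsets of $\mathbb R^2$ with the Fell topology \citep{Molchanov}. This topology is metrizable. In it, $A_n\to A$ means that every point of $A$ is a limit of points of $A_n$, and that every subsequential limit of points of $A_n$ lies in $A$.

\section{Excesses over an Order Statistic}\label{sec:exc}

For the threshold $X_{(k)}$ define
\[
V_j=U_{(j)}/U_{(k)},\qquad 0\le j\le k .
\]
For iid data, $V_1,\dots,V_{k-1}$ are the order statistics of a uniform sample. We show that this remains approximately true, first for large $k$ and then for fixed $k$.

\subsection{The excess distribution}

\begin{theorem}\label{thm:dkw}
There is an absolute constant $c>0$ such that, for every correlation matrix as in Section \ref{sec:back}, every continuous $F$, all $2\le k\le n$ and all $\epsilon>0$,
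\begin{equation}\label{eq:dkw}
P\Big[\sup_x\big|\hat F_{X_{(k)}}(x)-F_{X_{(k)}}(x)\big|>\epsilon\Big]\le12\,e^{-c\epsilon^2/\rho_k}.
\end{equation}
The same bound holds for $\max_{j\le k}|V_j-j/k|$.
\end{theorem}

\begin{remark}\label{rem:dkw}
One may regard $1/\rho_k$ as a guaranteed effective number of exceedances. For a stationary sequence with summable correlations, $\rho_k\le k^{-1}\sum_{j\in\mathbb Z}|r_j|$, so the iid rate $k^{-1/2}$ holds at every threshold. For a mixing sequence the error tends to zero whenever $k\to\infty$, with no relation required between $k$, $n$ and the decay of $r_j$.

As a bound in terms of $\rho_k$, \eqref{eq:dkw} is optimal up to constants. Let $L$ divide $n$ and $k-1$, take independent blocks of length $L$, and let the correlation within blocks tend to $1$. Then $\rho_k\to L/k$, and the excesses become $(k-1)/L$ independent values, each repeated $L$ times.
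\end{remark}

The proof rests on an approximate form of the integration by parts formula for a beta distribution.

\begin{lemma}\label{lem:beta}
Let $0\le j<l\le k$, $D=V_l-V_j$ and $p=(l-j)/k$. For every $h\in C^1[0,1]$,
\[
\big|E[(D-p)h(D)]\big|\le3\rho_k\,E\big[|h(D)|+D|h'(D)|\big].
\]
\end{lemma}

\begin{proof}
Put $\alpha=U_{(j)}$, $\beta=U_{(l)}$ and $t=U_{(k)}$, so that $D=(\beta-\alpha)/t$. Define
\[
G(x)=x\wedge\beta-x\wedge\alpha-D\,(x\wedge t),\qquad g_i=G(U_i)h(D).
\]
The function $G$ is $1$-Lipschitz and vanishes at $0$ and on $[t,1]$. Hence $|G(x)|\le x\wedge(1-x)$, and $g_i$ is a locally Lipschitz function of $W$ which tends to zero as $Z_i\to\pm\infty$.

Let $S=\{[1],\dots,[k]\}$. If $i\notin S$, then $g_i$ vanishes locally. For $i\in S$ we use $\partial_iD=(\partial_i\beta-\partial_i\alpha-D\,\partial_it)/t$ and \eqref{eq:der} to get
\begin{align*}
\partial_i\big(G(U_i)\big)={}&I(U_i)\big(\one_{[\alpha<U_i\le\beta]}-D\big)
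+\Big(\one_{[U_i>\beta]}-\frac{U_i}t\Big)I(\beta)R_{i[l]}\\
&-\Big(\one_{[U_i>\alpha]}-\frac{U_i}t\Big)I(\alpha)R_{i[j]}+D\,\frac{U_i}t\,I(t)R_{i[k]},
\end{align*}
where $R_{i[0]}:=0$. By \eqref{eq:conc}, the coefficient of each of the three correlations is at most $I(U_i)$ in absolute value. With $\tau_i=|R_{i[j]}|+|R_{i[l]}|+|R_{i[k]}|$, this gives
\begin{equation}\label{eq:first}
\Big|\frac{\partial_i(G(U_i))}{I(U_i)}-\big(\one_{[\alpha<U_i\le\beta]}-D\big)\Big|\le\tau_i .
\end{equation}

Next we claim that
\begin{equation}\label{eq:G}
|G(x)|I(y)\le tD\,I(x),\qquad 0\le x\le t,\quad y\in\{\alpha,\beta\}.
\end{equation}
For $x\le\alpha$ we have $|G(x)|=xD$, and for $x\ge\beta$ we have $|G(x)|=(t-x)D$. In both cases \eqref{eq:G} is \eqref{eq:conc}. On $[\alpha,\beta]$ the left side is convex in $x$ and the right side is concave, so the inequality extends from the endpoints. We also have $|G(x)|I(t)\le xI(t)\le tI(x)$. The formula for $\partial_iD$ now yields
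\begin{equation}\label{eq:second}
|G(U_i)\,\partial_iD|/I(U_i)\le D\tau_i .
\end{equation}

In particular each $\partial_ig_i/I(U_i)$ is bounded, and has mean zero by Lemma \ref{lem:ibp}. Whatever the set $S$ turns out to be, $\sum_{i\in S}\tau_i\le3k\rho_k$. Also $\sum_{i\in S}(\one_{[\alpha<U_i\le\beta]}-D)=k(p-D)$. Therefore \eqref{eq:first} and \eqref{eq:second} give
\[
\Big|\sum_{i=1}^n\frac{\partial_ig_i}{I(U_i)}-k(p-D)h(D)\Big|\le3k\rho_k\big(|h(D)|+D|h'(D)|\big).
\]
Take expectations and divide by $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dkw}]
All constants in this proof are absolute. Write $\rho=\rho_k$, $\gamma=3\rho$ and $m(\theta)=Ee^{\theta D}$. Lemma \ref{lem:beta} with $h(x)=e^{\theta x}$ gives
\[
|m'-pm|\le\gamma(m+|\theta|m').
\]
For $\gamma|\theta|\le1/2$ it follows first that $m'/m\le2(p+\gamma)$, and then that $|m'/m-p|\le\gamma+2\gamma(p+\gamma)|\theta|$. Integrating from $0$ to $\theta$,
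\[
\log Ee^{\theta(D-p)}\le\tfrac12+\gamma(p+\gamma)\theta^2,\qquad\gamma|\theta|\le1/2 .
\]
Given $x\ge1$, let $|\theta|$ be the smaller of $1/(2\gamma)$ and $\sqrt{x/(\gamma(p+\gamma))}$. Markov's inequality, used with both signs of $\theta$, gives $P[|D-p|>2x/|\theta|]\le4e^{-x}$. Hence
\begin{equation}\label{eq:bern}
P\big[|D-p|>C(\sqrt{p\rho x}+\rho x)\big]\le4e^{-x},\qquad x\ge1 .
\end{equation}

We now chain these bounds. Let $\Delta_j=V_j-j/k$, fix $x\ge1$ and put $\eta=\sqrt{\rho x}$. We show that
\begin{equation}\label{eq:chain}
P\big[\max_j|\Delta_j|>C\eta\big]\le12e^{-x}.
\end{equation}
We may assume $\eta\le1/2$. Choose $Q$ with $2^{-Q}\le\eta<2^{1-Q}$, and consider the nested grids $\mathcal J_s=\{\lfloor ki2^{-s}\rfloor:0\le i\le2^s\}$, $0\le s\le Q$. Two neighbors in $\mathcal J_s$ have $p\le2^{-s}+\rho$.

Apply \eqref{eq:bern}, with $x+s\le2sx$ in place of $x$, to all pairs of neighbors at all levels $s\ge1$. Outside an event of probability at most $\sum_{s\ge1}2^s\cdot4e^{-x-s}\le12e^{-x}$, every increment of $\Delta$ between neighbors in $\mathcal J_s$ has absolute value at most $C(\eta\sqrt{s2^{-s}}+s\eta^2)$.

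Now $\Delta$ vanishes on $\mathcal J_0=\{0,k\}$, and each point of $\mathcal J_Q$ is reached from $\mathcal J_0$ using at most one increment per level. So $|\Delta_j|\le C(\eta+Q^2\eta^2)\le C\eta$ on $\mathcal J_Q$. Since $V_j$ is monotone, passing to the other values of $j$ costs at most $2^{-Q}+\rho\le2\eta$. This proves \eqref{eq:chain}. For $0<x<1$ the bound \eqref{eq:chain} is trivial.

Finally, $X_i>y$ if and only if $U_i<1-F(y)$, and $1-F(X_{(k)})=U_{(k)}$. So the supremum in \eqref{eq:dkw} is the Kolmogorov distance between the empirical law of $V_1,\dots,V_{k-1}$ and the uniform law. This is at most $\max_j|\Delta_j|+1/k$, and $1/k\le\eta$ for $x\ge1$.
\end{proof}

Means of excesses also require control of the smallest $V_j$.

\begin{lemma}\label{lem:upper}
If $2k\le n$, $\theta>0$ and $\theta(1+\rho_k)<1$, then
\[
E\Big[\frac1k\sum_{j=1}^kV_j^{-\theta}\Big]\le\frac2{1-\theta(1+\rho_k)} .
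\]
\end{lemma}

\begin{proof}
We use an averaged threshold, which responds little to any one observation:
\begin{equation}\label{eq:soft}
\zeta_k=\frac1k\sum_{j=k+1}^{2k}Z_{(j)},\qquad|\partial_i\zeta_k|\le\rho_k\quad\text{for all }i .
\end{equation}
Let $t=\bar\Phi(\zeta_k)$. Then $U_{(k)}<t\le U_{(2k)}$ and $|\partial_it|\le\rho_kI(t)$. Take $g_i=(t^\theta U_i^{1-\theta}-U_i)_+$, which tends to zero as $U_i\to0$ or $1$. With $w_i=(t/U_i)^\theta$,
\[
\frac{\partial_ig_i}{I(U_i)}=\one_{[U_i<t]}\Big((1-\theta)w_i-1+\theta w_i\frac{U_i\,\partial_it}{tI(U_i)}\Big).
\]
By \eqref{eq:conc} the last fraction has absolute value at most $\rho_k$. Since $w_i\le U_i^{-\theta}$ is integrable, Lemma \ref{lem:ibp} applies. Summing over $i$,
\[
(1-\theta-\theta\rho_k)\,E\sum_{i:U_i<t}w_i\le E\#\{i:U_i<t\}\le2k .
\]
The sum on the left is at least $\sum_{j\le k}V_j^{-\theta}$.
\end{proof}

\subsection{The largest observations}
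Put $Y_j=-\log U_{(j)}$ and $s_l=Y_l-Y_{l+1}$. For iid data, R\'enyi's representation says that $s_1,\dots,s_{k-1}$ are distributed as $E_1/1,\dots,E_{k-1}/(k-1)$ and are independent of $Y_k$. Part (i) below recovers this in the limit.

\begin{theorem}\label{thm:poisson}
Assume \emph{(D)}; for instance, let $(Z_i)$ be any stationary Gaussian sequence with $r_j\to0$.
\begin{enumerate}[(i)]
\item For each fixed $k\ge2$,
\[
E\psi(s_1,\dots,s_{k-1},Y_k)-E\psi\Big(\frac{E_1}1,\dots,\frac{E_{k-1}}{k-1},Y_k\Big)\to0,
\]
uniformly over $C^1$ functions $\psi$ with $|\psi|\le1$ and $|\nabla\psi|\le1$.
\item There are random variables $\nu_n=n^{1+o_P(1)}$ such that $(\nu_nU_{(j)})_{j\ge1}\Rightarrow(\Gamma_j)_{j\ge1}$ in the sense of finite dimensional distributions. If $F\in MDA(\xi)$, then in the same sense
\[
\Big(\frac{X_{(j)}-b(\nu_n)}{a(\nu_n)}\Big)_{j\ge1}\Longrightarrow\big(h_\xi(\Gamma_j)\big)_{j\ge1}.
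\]
\item If $c_n(Z_{(1)}-d_n)$ converges in law along a subsequence, for some constants $d_n$, then the limit is the convolution of the standard Gumbel law with a probability measure.
\end{enumerate}
\end{theorem}

\begin{remark}
With $\nu_n=n$, part (ii) is the classical limit theorem for iid extremes. So in the limit, the whole effect of the dependence is to replace the sample size by a random one. In part (iii) the second factor is a point mass under Berman's condition. It is normal when $r_n\log n$ has a finite positive limit \citep{MY}.
\end{remark}

\begin{proof}
\emph{(i)} Fix $l<k$. Let $P_l\psi$ be obtained from $\psi$ by averaging its $l$th argument over the law of $E_l/l$. Showing only that argument, define
\[
h(s_l)=\int_0^\infty\big(\psi(s_l+x)-P_l\psi\big)e^{-lx}dx .
\]
Then $h$ and its gradient in all $k$ arguments are bounded, uniformly in $\psi$, and
\begin{equation}\label{eq:stein}
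h=0\ \text{ when }s_l=0,\qquad lh-\frac{\partial h}{\partial s_l}=\psi-P_l\psi .
\end{equation}
Let $\chi$ be a smooth nondecreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\chi_n=\chi(Y_k-\frac12\log n)$ and
\[
H(Y_1,\dots,Y_k)=\chi_n\,h(s_1,\dots,s_{k-1},Y_k),\qquad g_i=U_iH\,\one_{[i\in\{[1],\dots,[l]\}]} .
\]
The indicator changes only where $s_l=0$, and there $H=0$. So $g_i$ is locally Lipschitz. It satisfies $|g_i|\le CU_i$ and vanishes for $U_i>n^{-1/2}$.

By \eqref{eq:der}, $\partial_iY_m=-R_{i[m]}\lambda(Z_{(m)})$. Also $I(U_i)/U_i=\lambda(Z_i)$. Hence
\[
\sum_{i=1}^n\frac{\partial_ig_i}{I(U_i)}=lH-\sum_{j=1}^l\sum_{m=1}^kR_{[j][m]}\frac{\lambda(Z_{(m)})}{\lambda(Z_{(j)})}\frac{\partial H}{\partial Y_m}.
\]
A common shift of $Y_1,\dots,Y_l$ changes only $s_l$. So by \eqref{eq:stein}, $lH$ and the terms with $m=j$ together equal $\chi_n(\psi-P_l\psi)$.

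The other terms vanish unless $U_{(k)}\le n^{-1/2}$, in which case $\lambda(Z_{(j)})\ge c_n/2$ for $j\le k$ and large $n$. The sum of their absolute values is therefore at most
\[
C_k\,\epsilon_n\big(1+(Z_{(1)})_+\big)/c_n ,
\]
with $\epsilon_n$ as in Lemma \ref{lem:sep}. The factor $(1+(Z_{(1)})_+)/c_n$ is bounded in $L^2$ by a union bound, and $\epsilon_n\to0$ in $L^2$. Thus Lemma \ref{lem:ibp} applies and gives $E[\chi_n(\psi-P_l\psi)]\to0$.

Lemma \ref{lem:sep} also gives $P[\chi_n=1]\to1$. Hence $E\psi-EP_l\psi\to0$, uniformly in $\psi$. Since $P_l\psi$ belongs to the same class of functions, we may apply this for $l=1,\dots,k-1$ in turn.

\emph{(ii)} By (i) and R\'enyi's representation, for each fixed $k$ the vector $(V_1,\dots,V_{k-1})$ converges to the order statistics of $k-1$ uniform variables. Multiplied by $k$, these converge to $(\Gamma_j)$ as $k\to\infty$. A diagonal argument gives $k_n\to\infty$ for which $\nu_n=k_n/U_{(k_n)}$ has the stated limit. Lemma \ref{lem:sep} gives $U_{(1)}=n^{-1+o_P(1)}$, and so $\nu_n=n^{1+o_P(1)}$. The limit for $X_{(j)}$ follows from \eqref{eq:mda} with $t=\nu_n$ and $v=\nu_nU_{(j)}$.

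\emph{(iii)} We work along the subsequence. Necessarily $d_n/c_n\to1$. Put $y_n=-\log\bar\Phi(d_n)$. By the mean value theorem $Y_1-y_n=(1+o_P(1))c_n(Z_{(1)}-d_n)$, so $Y_1-y_n$ has the same limit. Call its characteristic function $f$.

Let $f_k$ be the characteristic function of $\sum_{l<k}E_l/l-\log k$, which has no zeros. By (i), $f/f_k$ is the pointwise limit of the characteristic functions of $Y_k+\log k-y_n$, and so is positive definite. As $k\to\infty$, $f_k$ tends to the Gumbel characteristic function $f_\infty$, which also has no zeros. Thus $f/f_\infty$ is positive definite, continuous and equal to $1$ at the origin. By Bochner's theorem it is a characteristic function.
\end{proof}

For very heavy tails we need a companion of Lemma \ref{lem:upper} which looks down from the maximum.

\begin{lemma}\label{lem:lower}
Under \emph{(D)}, $\sum_{j=1}^n(U_{(1)}/U_{(j)})^\theta=O_P(1)$ for every $\theta>1$.
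\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ with $\kappa:=\theta(1-\delta)>1$. Then choose a fixed $m$ for which $\kappa(1-\rho_m)-1$ is bounded below by a positive constant, uniformly in $n$. With $\zeta_m$ from \eqref{eq:soft}, let
\[
v_i=\exp\{-\kappa c_n(\zeta_m-Z_i)_+\},\qquad T=\sum_{i:Z_i<\zeta_m}v_i .
\]
Lemma \ref{lem:ibp} with $g_i=\phi(Z_i)v_i$ gives $E[Z_iv_i]=-E[\partial_iv_i]$. Since $Z_iv_i\le c_nv_i+Z_i\one_{[Z_i>c_n]}$, summing over $i$ gives
\[
\kappa c_n(1-\rho_m)ET\le E\sum_iZ_iv_i\le c_n(ET+2m)+n\phi(c_n).
\]
As $n\phi(c_n)\le1$, $ET$ is bounded.

If $Z_i\ge(1-\delta)c_n$, then $\lambda(z)\ge z$ gives
\[
(U_{(1)}/U_i)^\theta\le\exp\{-\kappa c_n(Z_{(1)}-Z_i)\}\le v_i .
\]
These indices contribute at most $T+2m$. The other indices have $U_i>p:=\bar\Phi((1-\delta)c_n)$, and $E\sum_iU_i^{-\theta}\one_{[U_i>p]}\le np^{1-\theta}/(\theta-1)$. Since $U_{(1)}=n^{-1+o_P(1)}$, they contribute at most $(np)^{1-\theta}n^{o_P(1)}$. This tends to zero because $np$ grows like a positive power of $n$.
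\end{proof}

\section{Mean Excess Plots}\label{sec:me}

All normalizations in this section are computed from the data. Section \ref{sec:comp} shows why the deterministic ones cannot be used.

\subsection{Finite mean; $\xi<1$.}
One normalization covers positive, negative and zero slopes. Put $\beta_\xi=1/h_\xi(1/2)$, so that $\beta_0=1/\log2$.

\begin{theorem}\label{thm:line}
Let $F\in MDA(\xi)$ with $\xi<1$, and let $k=k_n$ satisfy $k/n\to0$ and $\rho_k\to0$. Then in $\mathcal F$,
\begin{align*}
\mathcal S_n&:=\frac1{X_{(\lceil k/2\rceil)}-X_{(k)}}\Big\{\big(X_{(j)}-X_{(k)},\hat M(X_{(j)})\big):2\le j\le k\Big\}\\
&\toP\Big\{\Big(x,\frac{\beta_\xi+\xi x}{1-\xi}\Big):x\ge0,\ \beta_\xi+\xi x\ge0\Big\}.
\end{align*}
If $\rho_m\log\log m\to0$ as $m\to\infty$, uniformly in $n\ge m$, then $k$ may be any function of the data with $k\toP\infty$ and $k/n\toP0$.
\end{theorem}

\begin{remark}
The first statement applies to every mixing sequence and every $k\to\infty$ with $k/n\to0$. The second applies when $r_j=o(1/\log\log j)$, and allows the threshold to be chosen after looking at the plot. For positive data with $\xi>0$, applying \eqref{eq:unif} below to $\log X_i$ shows that the Hill estimator is consistent under the same dependence conditions.

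\cite{GR10} expected the linear limit to hold for stationary data with a consistent tail empirical measure. The proof below confirms this for any copula. If $nU_{(\lceil vk\rceil)}/k\toP v$ for all $v>0$, then fact (A) is immediate, and fact (B) follows from Markov's inequality applied to $\sum_iU_i^{-\theta}\one_{[U_i\le2k/n]}$. For Gaussian copulas the theorem dispenses with that hypothesis.
\end{remark}

\begin{proof}
We need two facts.
\begin{enumerate}[(A)]
\item $\max_{j\le k}|V_j-j/k|\toP0$ and $U_{(k)}\toP0$.
\item $k^{-1}\sum_{j=1}^kV_j^{-\theta}=O_P(1)$ for every $\theta\in(0,1)$.
\end{enumerate}
Theorem \ref{thm:dkw} with threshold $X_{(n)}$ gives $U_{(k)}\le U_{(k)}/U_{(n)}=k/n+o_P(1)$, for random $k$ as well. For nonrandom $k$, the rest of (A) is Theorem \ref{thm:dkw}, and (B) is Lemma \ref{lem:upper}.

For random $k$, fix a small $\epsilon>0$ and sum the bound of Theorem \ref{thm:dkw} over the powers of two $m\in[m_0,n]$, where $m_0$ is a power of two. The extra hypothesis makes the sum small when $m_0$ is large. So with probability close to one,
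\[
\max_{j\le m}|U_{(j)}/U_{(m)}-j/m|\le\epsilon\qquad\text{for all these }m .
\]
Taking $m/2<k\le m$ gives $\max_j|V_j-j/k|\le C\epsilon$, which proves (A). On the same event $U_{(m)}/U_{(m/2)}\le2^{1+\delta}$, where $\delta\to0$ with $\epsilon$. Multiplying these bounds gives
\[
V_j^{-1}\le(4k/j)^{1+\delta}\,U_{(m_0)}/U_{(1)},\qquad1\le j\le k .
\]
The last ratio is $O_P(1)$ by Lemma \ref{lem:upper} with exponent $1/3$. Choosing $\theta(1+\delta)<1$ proves (B).

Now let $t=1/U_{(k)}$ and define
\[
x_j=\frac{X_{(j)}-X_{(k)}}{a(t)}=\frac{b(t/V_j)-b(t)}{a(t)},\qquad
m_j=\frac{\hat M(X_{(j)})}{a(t)}=\frac1{j-1}\sum_{l<j}x_l-x_j .
\]
The bound following \eqref{eq:mda}, together with (A) and (B), gives
\begin{equation}\label{eq:mom}
\frac1k\sum_{j=1}^kx_j^p=O_P(1)\qquad\text{whenever }p\ge1\text{ and }p\xi_+<1 .
\end{equation}
By (A) and \eqref{eq:mda}, $x_j=h_\xi(j/k)+o_P(1)$ uniformly for $j\ge\eta k$, for each $\eta>0$. By H\"older's inequality and \eqref{eq:mom} with some $p>1$, we have $k^{-1}\sum_{l\le\eta k}x_l\le\eta^{1-1/p}O_P(1)$. Since
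\[
\frac1v\int_0^vh_\xi(w)\,dw-h_\xi(v)=\frac{1+\xi h_\xi(v)}{1-\xi},
\]
we conclude that for each $\epsilon>0$,
\begin{equation}\label{eq:unif}
\max_{\epsilon k\le j\le k}\Big|(x_j,m_j)-\Big(h_\xi(j/k),\frac{1+\xi h_\xi(j/k)}{1-\xi}\Big)\Big|\toP0 .
\end{equation}

It remains to check that the points with $j<\epsilon k$ create no further limit points. They have $x_j\ge h_\xi(\epsilon)-o_P(1)$. If $\xi\ge0$, they leave any given compact set when $\epsilon$ is small. If $\xi<0$, then $x_1\le1/|\xi|+o_P(1)$ and $0\le m_j\le x_1-x_j$, so they lie near the endpoint $(1/|\xi|,0)$ of the limiting segment. Dividing all points by $x_{\lceil k/2\rceil}\toP1/\beta_\xi$ finishes the proof.
\end{proof}

\subsection{Infinite mean; $\xi>1$.}

\begin{theorem}\label{thm:curve}
Assume \emph{(D)}, $F\in MDA(\xi)$ with $\xi>1$, $k\to\infty$ and $k/n\to0$. Then in $\mathcal F$,
\[
\Big\{\Big(\frac{X_{(j)}}{X_{(k)}},\frac{k\hat M(X_{(j)})}{X_{(1)}}\Big):2\le j\le k\Big\}\Longrightarrow\{(t^\xi,tS):t\ge1\},
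\]
where $S=\sum_{j\ge1}(\Gamma_1/\Gamma_j)^\xi$.
\end{theorem}

\begin{remark}
This is the random curve of \cite{GR10}, with the positive stable variable $\sum_j\Gamma_j^{-\xi}$ divided by its largest term.
\end{remark}

\begin{proof}
Let $w_j=X_{(j)}/X_{(1)}$ for $j\le k$ and $w_j=0$ for $j>k$. We first show that, for any $\xi>0$,
\begin{equation}\label{eq:lp}
(w_j)\Longrightarrow\big((\Gamma_1/\Gamma_j)^\xi\big)\quad\text{in }\ell^p,\qquad\text{for every }p\ge1\text{ with }p>1/\xi .
\end{equation}
The finite dimensional distributions converge by Theorem \ref{thm:poisson}(ii) and the regular variation of $b$. Fact (A) does not involve $F$, so $U_{(k)}\toP0$. Potter's bound then gives $0\le w_j\le C(U_{(1)}/U_{(j)})^{\xi-\delta}$ for all $j\le k$, with probability tending to one.

Take $p'\in(1/\xi,p)$ and $\delta$ small. Lemma \ref{lem:lower} gives $\sum_jw_j^{p'}=O_P(1)$. As $w_j$ is nonincreasing, $w_j\le j^{-1/p'}O_P(1)$ uniformly in $j$. So $\sum_{j>m}w_j^p$ is uniformly small in probability for large $m$, which proves \eqref{eq:lp}.

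For $\xi>1$ take $p=1$. Uniformly for $\epsilon k\le j\le k$, we have $kw_j\toP0$ and $\sum_{l<j}w_l=\sum_lw_l+o_P(1)$. By (A) and regular variation, the $j$th point of the plot is therefore
\[
\Big((k/j)^\xi,\ (k/j)\sum_lw_l\Big)+o_P(1).
\]
The points with $j<\epsilon k$ have first coordinate at least $\epsilon^{-\xi}-o_P(1)$. Since $\sum_lw_l\Rightarrow S$ and the limit curve is a continuous function of $S$, the result follows.
\end{proof}

\subsection{The least squares slope}
Convergence of a plot does not imply convergence of its fitted slope \citep{DR}. Let $\hat b_n$ be the slope of the least squares line through the points $(X_{(j)},\hat M(X_{(j)}))$, $2\le j\le k$.

\begin{theorem}\label{thm:slope}
\begin{enumerate}[(i)]
\item Under the assumptions of Theorem \ref{thm:line}, if $\xi<1/2$ then $\hat b_n\toP\xi/(1-\xi)$.
\item Assume \emph{(D)}, $F\in MDA(\xi)$ with $\xi>1/2$, $k\to\infty$ and $k/n\to0$. Then
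\[
\hat b_n\Longrightarrow\frac{\sum_{j\ge2}\Gamma_j^{-\xi}(j-1)^{-1}\sum_{l<j}\Gamma_l^{-\xi}}{\sum_{j\ge2}\Gamma_j^{-2\xi}}-1,
\]
and the limit has a continuous distribution.
\end{enumerate}
\end{theorem}

\begin{remark}
For $1/2<\xi<1$ the plot converges to the correct line, but its few highest points determine the fitted slope. By \eqref{eq:unif}, dropping the points with $j<\epsilon k$, for a fixed $\epsilon\in(0,1)$, restores consistency for every $\xi<1$.
\end{remark}

\begin{proof}
\emph{(i)} We may take $p>2$ in \eqref{eq:mom}. Hardy's inequality then gives $k^{-1}\sum_{j=2}^km_j^p=O_P(1)$. By H\"older's inequality, the indices $j<\epsilon k$ contribute at most $\epsilon^{1-2/p}O_P(1)$ to the empirical first and second moments of the points $(x_j,m_j)$. By \eqref{eq:unif}, these moments converge to those of $(T,(1+\xi T)/(1-\xi))$, where $T$ has law $G_{\xi,1}$. The variance of $T$ is finite and positive, so the slope converges.

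\emph{(ii)} Choose $p$ with $\max(1,1/\xi)<p<2$. Divide the plot by $X_{(1)}$, which does not change the slope. Its points become $(w_j,\tilde m_j)$, where $\tilde m_j=(j-1)^{-1}\sum_{l<j}w_l-w_j$. With all sums over $2\le j\le k$,
\[
\hat b_n=\frac{\sum w_j\tilde m_j-(k-1)^{-1}\sum w_j\sum\tilde m_j}{\sum w_j^2-(k-1)^{-1}(\sum w_j)^2}.
\]
By Hardy's inequality the map $w\mapsto\tilde m$ is bounded on $\ell^p$. Hence, by \eqref{eq:lp}, $\sum w_j$ and $\sum\tilde m_j$ are $O_P(k^{1-1/p})=o_P(\sqrt k)$, and the centering terms vanish. The remaining two sums are continuous functions of $w\in\ell^p$, so \eqref{eq:lp} gives the stated limit.

Given $\Gamma_2,\Gamma_3,\dots$, the limit is strictly decreasing in $\Gamma_1$, which is uniform on $(0,\Gamma_2)$. So it has no atoms.
\end{proof}

\section{Comparison with Other Methods for Dependent Extremes}\label{sec:comp}

\begin{enumerate}[(1)]
\item The usual approach to tail estimation under dependence first shows that the number of exceedances of $b(n/k)$ is close to $k$, and then replaces this level by $X_{(k)}$; see \cite{Hsing}, \cite{RS} and \cite{Drees}. It covers many non-Gaussian models and can give central limit theorems.

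Its first step can fail for a mixing Gaussian sequence. Take $r_j=(\log(e+|j|))^{-1/2}$, which is a correlation function by P\'olya's criterion. By Slepian's inequality, $Z_{(1)}$ is stochastically smaller than $\sqrt{1-r_n}\max_{1\le i\le n}\eta_i+\sqrt{r_n}\,\eta_0$, with $\eta_i$ iid standard normal. Since $r_nc_n/2\to1/\sqrt2$, we get $P[Z_{(1)}\le c_n-1/2]\to1$. Yet $n\bar\Phi(c_n-1/2)=e^{(1/2+o(1))c_n}$. So for $k\le e^{c_n/3}$, with probability tending to one no observation exceeds $b(n/k)$. All our theorems apply to this sequence.

\item Beyond Berman's condition, \cite{MY} found the limit law of the maximum when $r_n\log n$ converges, or diverges under regularity assumptions. \cite{McCormick} introduced random normalization in this setting. He obtained a Gumbel limit for the maximum standardized by the sample mean and standard deviation, assuming
\[
\frac{\log n}n\sum_{j=1}^n|r_j-r_n|\to0 .
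\]
This is the closest predecessor of Theorem \ref{thm:poisson}. The condition says that the dependence is essentially one common factor, and it excludes, for example, the seasonal correlations $r_j=\cos(j)(\log(e+|j|))^{-1/2}$. Where it holds, his normalization is more explicit than our $\nu_n$.

\item \cite{KS} discovered that a random threshold removes the effect of long memory from the tail empirical process of a stochastic volatility model. There the extremes are produced by an independent heavy tailed noise. In our setting there need not be any independent component.

\item For the whole sample, \cite{AS} showed that the empirical distribution of correlated normal variables is consistent when the average absolute correlation tends to zero. Theorem \ref{thm:dkw} concerns a conditional distribution arbitrarily far into the tail, where the counts themselves need not concentrate.

\item Our use of integration by parts has two sources. In spin glass theory it gives the identities of \cite{GG}, from which Poisson--Dirichlet limits for Gibbs weights are derived; see \cite{AZ} for log-correlated fields. That idea suggested Theorem \ref{thm:poisson} and Lemma \ref{lem:lower}. The passage from an integration by parts formula to concentration follows \cite{Chatterjee} and \cite{NV}, and \eqref{eq:stein} is Stein's equation for the exponential law \citep{CFR}. The new step is to choose test functions adapted to the order statistics and to bound the errors through \eqref{eq:conc}.
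\end{enumerate}

\section{Difficult Cases}\label{sec:diff}

Mixing is the natural limit of these results. Call the excesses \emph{consistent} if the supremum in \eqref{eq:dkw} tends to zero in probability for every $k\to\infty$ with $k/n\to0$.

\begin{theorem}\label{thm:sharp}
Let $(Z_t)$ be a stationary standard Gaussian sequence with $r_j<1$ for $j\ne0$.
\begin{enumerate}[(i)]
\item The excesses of the sample $X_{t_1},\dots,X_{t_n}$ are consistent for every choice of times $t_1<t_2<\cdots$ if and only if $r_j\to0$.
\item There is an ergodic sequence of this kind whose excesses are not consistent for $t_j=j$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both counterexamples we take $k=\lfloor\sqrt n\rfloor$.

\emph{(i)} Sufficiency follows from Theorem \ref{thm:dkw}. Suppose $r_j\not\to0$. Choose times along which $r_{t_j}$ has a nonzero limit and $Z_{t_j}$ converges weakly in $L^2$ to some $Z_\infty$. Then $E[Z_0Z_\infty]\ne0$, so $\sigma^2:=1-EZ_\infty^2<1$.

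The variables $Z_{t_j}-Z_\infty$ tend weakly to zero and their norms tend to $\sigma$. By passing to a subsequence and applying the Gram--Schmidt procedure, we can arrange that
\[
\|Z_{t_j}-Z_\infty-\sigma\eta_j\|_2\le2^{-j},
\]
where the $\eta_j$ are iid standard normal. If $\sigma=0$, that term is absent. With probability tending to one, the errors for $j>(\log n)^2$ are all below $1/n$. The earlier indices change ranks by only $o(k)$.

For the iid sample, with $u_n=\sqrt{2\log(n/k)}$, we have $\eta_{(k)}/u_n\toP1$ and $u_n(\eta_{(\lceil vk\rceil)}-\eta_{(k)})\toP-\log v$, locally uniformly in $v>0$. Hence
\[
Z_{(k)}/u_n\toP\sigma,\qquad u_n\big(Z_{(\lceil k/2\rceil)}-Z_{(k)}\big)\toP\sigma\log2 .
\]
Now $-\log V_{\lceil k/2\rceil}$ is the integral of $\lambda$ between these two order statistics. So $V_{\lceil k/2\rceil}\toP2^{-\sigma^2}\ne1/2$, and the excesses are not consistent.

\emph{(ii)} Let $M_m=2^{m!}$ and $\Theta=\sum_{m\ge1}B_m/M_m$, where the $B_m$ are iid and uniform on $\{0,1\}$. Put $r_j=E\cos(2\pi j\Theta)$. The spectral measure has no atoms. So $r_j<1$ for $j\ne0$, and the Gaussian sequence is ergodic by the theorem of \cite{Maruyama}.

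Take $n=M_m^2$, so that $k=M_m$. For $0\le j\le k$, the number $jk\Theta$ is within $2n/M_{m+1}$ of an integer. Hence $\|Z_{t+jk}-Z_t\|_2\le4\pi n/M_{m+1}$. Since $M_{m+1}=n^{(m+1)/2}$, observations whose indices agree modulo $k$ differ by $o_P(1/n)$, uniformly over the sample. The residue class of the maximum has $k$ members, so $Z_{(1)}-Z_{(k)}=o_P(1/n)$. As $\lambda(Z_{(1)})=O_P(c_n)$, we get $V_1\toP1$. The supremum in \eqref{eq:dkw} therefore tends to $1$ along these $n$.
\end{proof}

\section{Conclusion.}

For data with a Gaussian copula whose correlations tend to zero, the results have three practical consequences.
\begin{itemize}
\item The empirical excess distribution, and the ME plot when $\xi<1$, are consistent without prewhitening, declustering or knowledge of the decay rate.
\item The frequency of exceedances has no such protection. A linear plot and an accurate estimate of $\xi$ can coexist with a ratio $k/n$ which misjudges $1-F(X_{(k)})$ by an unbounded factor. Return levels therefore need stronger assumptions than the shape of the tail does.
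\item When $1/2<\xi<1$, the highest points of the plot must be removed before a least squares line is fitted.
\end{itemize}

The proofs use the Gaussian copula in an essential way, through Lemma \ref{lem:ibp}. We have not treated the plot at $\xi=1$ or the untrimmed slope at $\xi=1/2$. We also do not know whether the iterated logarithm condition for data dependent thresholds can be removed.

\begin{thebibliography}{99}

\bibitem[{Arguin and Zindy(2014)}]{AZ}
Arguin, L.-P., Zindy, O., 2014. Poisson--Dirichlet statistics for the extremes of a log-correlated Gaussian field. Ann. Appl. Probab. 24, 1446--1481.

\bibitem[{Azriel and Schwartzman(2015)}]{AS}
Azriel, D., Schwartzman, A., 2015. The empirical distribution of a large number of correlated normal variables. J. Amer. Statist. Assoc. 110, 1217--1228.

\bibitem[{Belzile and Davison(2026)}]{BD}
Belzile, L.~R., Davison, A.~C., 2026. Choosing the threshold in extreme value analysis. arXiv:2606.28540.

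\bibitem[{Berman(1964)}]{Berman}
Berman, S.~M., 1964. Limit theorems for the maximum term in stationary sequences. Ann. Math. Statist. 35, 502--516.

\bibitem[{Chatterjee(2007)}]{Chatterjee}
Chatterjee, S., 2007. Stein's method for concentration inequalities. Probab. Theory Related Fields 138, 305--321.

\bibitem[{Chatterjee et~al.(2011)}]{CFR}
Chatterjee, S., Fulman, J., R\"ollin, A., 2011. Exponential approximation by Stein's method and spectral graph theory. ALEA 8, 197--223.

\bibitem[{Das and Ghosh(2013)}]{DG13}
Das, B., Ghosh, S., 2013. Weak limits for exploratory plots in the analysis of extremes. Bernoulli 19, 308--342.

\bibitem[{Das and Ghosh(2016)}]{DG16}
Das, B., Ghosh, S., 2016. Detecting tail behavior: mean excess plots with confidence bounds. Extremes 19, 325--349.

\bibitem[{Das and Resnick(2008)}]{DR}
Das, B., Resnick, S., 2008. QQ plots, random sets and data from a heavy tailed distribution. Stochastic Models 24, 103--132.

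\bibitem[{Davison and Smith(1990)}]{DS}
Davison, A.~C., Smith, R.~L., 1990. Models for exceedances over high thresholds. J. Roy. Statist. Soc. Ser. B 52, 393--442.

\bibitem[{de~Haan and Ferreira(2006)}]{dHF}
de~Haan, L., Ferreira, A., 2006. Extreme Value Theory: An Introduction. Springer, New York.

\bibitem[{Drees(2000)}]{Drees}
Drees, H., 2000. Weighted approximations of tail processes for $\beta$-mixing random variables. Ann. Appl. Probab. 10, 1274--1301.

\bibitem[{Dvoretzky et~al.(1956)}]{DKW}
Dvoretzky, A., Kiefer, J., Wolfowitz, J., 1956. Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator. Ann. Math. Statist. 27, 642--669.

\bibitem[{Gao and Stoev(2020)}]{GS}
Gao, Z., Stoev, S., 2020. Fundamental limits of exact support recovery in high dimensions. Bernoulli 26, 2605--2638.

\bibitem[{Ghirlanda and Guerra(1998)}]{GG}
Ghirlanda, S., Guerra, F., 1998. General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity. J. Phys. A 31, 9149--9155.

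\bibitem[{Ghosh and Resnick(2010)}]{GR10}
Ghosh, S., Resnick, S., 2010. A discussion on mean excess plots. Stochastic Process. Appl. 120, 1492--1517. arXiv:0907.5236.

\bibitem[{Ghosh and Resnick(2011)}]{GR11}
Ghosh, S., Resnick, S., 2011. When does the mean excess plot look linear? Stochastic Models 27, 705--722.

\bibitem[{Hsing(1991)}]{Hsing}
Hsing, T., 1991. On tail index estimation using dependent data. Ann. Statist. 19, 1547--1569.

\bibitem[{Hurst(1951)}]{Hurst}
Hurst, H.~E., 1951. Long-term storage capacity of reservoirs. Trans. Amer. Soc. Civil Eng. 116, 770--799.

\bibitem[{Kulik and Soulier(2011)}]{KS}
Kulik, R., Soulier, P., 2011. The tail empirical process for long memory stochastic volatility sequences. Stochastic Process. Appl. 121, 109--134.

\bibitem[{Leadbetter et~al.(1983)}]{LLR}
Leadbetter, M.~R., Lindgren, G., Rootz\'en, H., 1983. Extremes and Related Properties of Random Sequences and Processes. Springer, New York.

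\bibitem[{Leland et~al.(1994)}]{LTWW}
Leland, W.~E., Taqqu, M.~S., Willinger, W., Wilson, D.~V., 1994. On the self-similar nature of Ethernet traffic (extended version). IEEE/ACM Trans. Networking 2, 1--15.

\bibitem[{Maruyama(1949)}]{Maruyama}
Maruyama, G., 1949. The harmonic analysis of stationary stochastic processes. Mem. Fac. Sci. Kyushu Univ. Ser. A 4, 45--106.

\bibitem[{McCormick(1980)}]{McCormick}
McCormick, W.~P., 1980. Weak convergence for the maxima of stationary Gaussian processes using random normalization. Ann. Probab. 8, 483--497.

\bibitem[{Mittal and Ylvisaker(1975)}]{MY}
Mittal, Y., Ylvisaker, D., 1975. Limit distributions for the maxima of stationary Gaussian processes. Stochastic Process. Appl. 3, 1--18.

\bibitem[{Molchanov(2005)}]{Molchanov}
Molchanov, I., 2005. Theory of Random Sets. Springer, London.

\bibitem[{Nourdin and Viens(2009)}]{NV}
Nourdin, I., Viens, F.~G., 2009. Density formula and concentration inequalities with Malliavin calculus. Electron. J. Probab. 14, 2287--2309.

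\bibitem[{Pickands(1967)}]{Pickands}
Pickands, J., 1967. Maxima of stationary Gaussian processes. Z. Wahrsch. Verw. Gebiete 7, 190--223.

\bibitem[{Resnick and St\u{a}ric\u{a}(1998)}]{RS}
Resnick, S., St\u{a}ric\u{a}, C., 1998. Tail index estimation for dependent data. Ann. Appl. Probab. 8, 1156--1183.

\end{thebibliography}
\end{document}
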